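\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\St}{\mathcal{S}_{\mathrm{tot}}}
\newcommand{\Mo}{\mathcal{M}_1}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\M}{\mathrm{MMD}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Approximate ANOVA decompositions for moment-independent sensitivity indices -- A kernel characterization and sharp bounds for optimal transport}
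\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the inputs of a model are independent, sensitivity indices built on the variance or on a maximum mean discrepancy (MMD) split into nonnegative main effects and interactions. One may hope that indices built on total variation, entropy, quantiles or optimal transport do the same, at least up to a constant factor. We determine when this happens. Let $c$ be the best factor within which an index is matched, for every model, by a nonnegative decomposition that may depend on the model in any way. Let $\kappa$ be the best factor within which it is matched by the MMD index of one fixed kernel. For every convex, lower semicontinuous dissimilarity with a finite total effect, we prove that $c\le\kappa\le c^2$. We then study how the best factor grows with the number $d$ of inputs. For the quadratic optimal transport index we construct explicit nonnegative interaction terms. If the output density is bounded above and below on a convex body, the best factor is bounded for scalar outputs, of order exactly $d$ for planar outputs, and exponential in $d$ from dimension three on. For Borgonovo's index and an atomless output it equals $\binom{d}{\lfloor d/2\rfloor}$, the largest possible value.
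\end{abstract}

\section{Introduction}

Global sensitivity analysis (GSA) asks how the uncertainty in the output of a numerical model is shared among its inputs. Its reference tools are the indices of \citet{sob93}, which rest on the analysis of variance (ANOVA) decomposition of \citet{hoe48}: for independent inputs, the variance explained by a group of inputs is a sum of nonnegative terms, one for each subgroup. Since the variance is only one feature of the output, many other indices are in use. They include the index of \citet{bor07}, the $f$-divergence indices \citep{sdv15}, the quantile-oriented indices \citep{fort16} and the optimal transport indices \citep{wie22,bor25}. Each of them averages a dissimilarity between the law of the output and its conditional law. The usual objection to them is that they come without an ANOVA decomposition, so that main effects and interactions cannot be separated.

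Two lines of work address this objection. The first one changes the index. \citet{gam18} decomposed the Cram\'er--von Mises index, and \citet{sdv21} decomposed the indices based on a maximum mean discrepancy (MMD), which \citet{bect26} relate to quadratic uncertainty functionals. The second one keeps the index and applies M\"obius inversion to it \citep{idr23}. The resulting terms always add up, but they can be read as shares only if they are nonnegative. Neither approach tells us how far the classical indices are from having a decomposition. A negative M\"obius term does not settle the matter: the index might still agree, within a factor of two say, with a nonnegative decomposition built by other means for the model at hand.\\

Here we characterize the indices for which such an approximation exists. If every model admits a nonnegative decomposition that is accurate within a factor $c$, then a single kernel is accurate within a factor $c^2$ for all models at once (Theorem \ref{th:main}). This is a converse to the MMD decomposition of \citet{sdv21}, with constants that depend neither on the output space nor on the output law. It plays for GSA the role that the theorem of \citet{kwa72} plays for Banach spaces.

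When no kernel is available, a decomposition can still be useful if its error grows slowly with the number $d$ of inputs. We construct one for the optimal transport index. For regular output laws it loses a constant factor on the line and a factor of order $d$ in the plane. We prove that these orders are optimal and that the loss is exponential from dimension three on (Theorems \ref{th:ot} and \ref{th:otsharp}). We are not aware of earlier results on approximate decompositions of these indices.

Section \ref{sec:gsa} sets up the indices and defines approximate decompositions. Section \ref{sec:kernel} contains the kernel characterization and Section \ref{sec:ot} treats optimal transport. Section \ref{sec:ex} applies the results to the other standard indices. The proofs are gathered in the appendix.

\section{Sensitivity indices and their decompositions}\label{sec:gsa}

Let $\mathcal{Y}$ be a Polish space and let $\Mo$ be the set of its Borel probability measures, with the weak topology. We fix an output law $P\in\Mo$. A \textit{model with $d$ inputs} is a random variable $Y=\eta(X_1,\ldots,X_d,U)$ with law $P$, where $X_1,\ldots,X_d,U$ are independent and take values in Polish spaces. The variable $U$ is the internal noise of a stochastic simulator and may be absent. We write $[d]=\{1,\ldots,d\}$ and $\bX_A=(X_l)_{l\in A}$ for $A\subseteq[d]$.

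\subsection{Moment-independent indices}

Let $\Phi(Q)$ denote a dissimilarity between $P$ and $Q\in\Mo$. The unnormalized index of a group $A$ and the total effect are
\begin{equation}\label{eq:index}
\Sr_A=\EE\,\Phi(P_{Y\vert\bX_A}),\qquad \St=\EE\,\Phi(\delta_Y).
\end{equation}
The following assumption is in force throughout.

\begin{assumption}\label{as:phi}
The map $\Phi:\Mo\to[0,\infty]$ is convex and lower semicontinuous, and $\Phi(P)=0$.
\end{assumption}

It holds for the $f$-divergence, quantile-oriented and optimal transport indices. It also implies Jensen's inequality $\Phi(\EE Q)\le\EE\,\Phi(Q)$ for a random measure $Q$, because averages of independent copies of $Q$ converge weakly to $\EE Q$ almost surely. Hence $0=\Sr_\emptyset\le\Sr_A\le\Sr_{A'}\le\St$ whenever $A\subseteq A'$.

\subsection{ANOVA decomposition and MMD-based indices}

We call a kernel \textit{admissible} if $k(y,y')=\langle\varphi(y),\varphi(y')\rangle$ for a measurable map $\varphi$ into a separable Hilbert space with $\EE\Vert\varphi(Y)\Vert^2<\infty$. Then $\M_k(P,Q)=\Vert\int\varphi\,d(Q-P)\Vert$, and the MMD-based index is
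\[
\Sr^k_A=\EE\,\M_k^2(P,P_{Y\vert\bX_A})=\EE\,\Vert\EE(\varphi(Y)\vert\bX_A)-\EE\varphi(Y)\Vert^2 .
\]

\begin{theorem}[ANOVA decomposition \citep{hoe48,sdv21}]\label{th:anova}
On square integrable random variables with values in a separable Hilbert space, the operators
\[
\Pi_B=\sum_{B'\subseteq B}(-1)^{|B|-|B'|}\,\EE(\,\cdot\,\vert\bX_{B'}),\qquad B\subseteq[d],
\]
are mutually orthogonal projections, and $\sum_{B\subseteq A}\Pi_B=\EE(\,\cdot\,\vert\bX_A)$. In particular, for every admissible kernel, $\Sr^k_A=\sum_{\emptyset\neq B\subseteq A}\EE\Vert\Pi_B\varphi(Y)\Vert^2$.
\end{theorem}

\subsection{Approximate decompositions}

We keep the nonnegativity of the terms and relax the equality.

\begin{definition}[ANOVA distortion]\label{def:c}
Let $C\ge1$. A $C$-decomposition of a model is a family of numbers $V_B\ge0$, $B\subseteq[d]$, such that
\[
\sum_{B\subseteq A}V_B\ \le\ \Sr_A\ \le\ C\sum_{B\subseteq A}V_B\qquad\text{for all }A\subseteq[d].
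\]
The distortion $c_d$ is the infimum of all $C$ such that every model with $d$ inputs and $\Sr_{[d]}<\infty$ has a $C$-decomposition. We set $c=\sup_dc_d$.
\end{definition}

No formula is imposed on the terms $V_B$, which may be chosen separately for each model. A $1$-decomposition is a nonnegative M\"obius decomposition, called fractional by \citet{idr23}. Multiplicative approximation of one class of set functions by another is a familiar notion in combinatorial optimization, see for instance \citet{dev13}.

Adding dummy inputs shows that $c_d$ is nondecreasing in $d$. When $\St<\infty$, the noise $U$ can be counted as one more input, so restricting attention to deterministic models does not change $c$. Two elementary bounds will be used several times.

\begin{proposition}\label{prop:basic}
\begin{itemize}
\item[(a)] One always has $c_d\le\binom{d}{\lfloor d/2\rfloor}$.
\item[(b)] If a model satisfies $\Sr_{[d]}<\infty$ and $\Sr_{A_i\cap A_j}=0$ for all $i\neq j$, then $\sum_i\Sr_{A_i}\le c_d\,\Sr_{[d]}$.
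\end{itemize}
\end{proposition}

See Appendix \ref{app:basic} for the proof.

\section{Kernel characterization of decomposable indices}\label{sec:kernel}

\subsection{Main result}

One way to obtain approximate decompositions is to compare the index with an MMD-based one.

\begin{definition}[Kernel distortion]
We denote by $\kappa$ the infimum of all $C\ge1$ for which some admissible kernel $k$ satisfies $\Sr^k_A\le\Sr_A\le C\,\Sr_A^k$ for every model and every $A$.
\end{definition}

Theorem \ref{th:anova} gives $c\le\kappa$. Our main result says that, up to squaring the factor, no other method does better.

\begin{theorem}[Kernel characterization]\label{th:main}
Suppose that Assumption \ref{as:phi} holds and that $\St<\infty$. Then
\[
c\ \le\ \kappa\ \le\ c^2 .
\]
More precisely, if $c<\infty$, there is an admissible kernel $k$ such that $\Sr_A^k\le\Sr_A\le c^2\,\Sr^k_A$ for every model and every $A$, and such that
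\begin{equation}\label{eq:pointwise}
\M_k^2(P,Q)\ \le\ \Phi(Q)\ \le\ c^2\,\M_k^2(P,Q)
\end{equation}
for every $Q$ having a bounded density with respect to $P$.
\end{theorem}

Appendix \ref{app:main} contains the proof. No smoothness of $\Phi$ is assumed, and the kernel may depend on $P$. The case $c=1$ says that an index (\ref{eq:index}) with an exact nonnegative decomposition is an MMD-based index.

The theorem also links decomposability to a statistical property. Let $P_n$ be the empirical measure of an $n$-sample from $P$.

\begin{corollary}\label{cor:emp}
If $\St<\infty$ and $c<\infty$, then $c^{-2}\St\le n\,\EE\,\Phi(P_n)\le c^2\St$ for all $n\ge1$.
\end{corollary}

To see this, take the whole sample as a single input and let $Y$ be one of its points chosen at random. The index is $\EE\,\Phi(P_n)$ and the MMD-based index is proportional to $1/n$, so it suffices to apply Theorem \ref{th:main} with sample sizes $n$ and $1$.

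\subsection{Comparison with Gaussian perturbations}

The difficulty in Theorem \ref{th:main} is that decompositions of different models are unrelated. We overcome it with a single model in which some groups of inputs carry a prescribed piece of information on the output, while other groups carry a small, nearly Gaussian perturbation of $P$ with a proportional covariance. The model is arranged so that any nonnegative decomposition must treat the two kinds of groups alike.

In the next statement $\FF_q$ is the field with $q$ elements, and $\chi$ is the Legendre symbol: it equals $0$ at $0$, $1$ on nonzero squares and $-1$ elsewhere.

\begin{proposition}\label{prop:key}
Assume $\St<\infty$ and $c<\infty$. Let $q$ be an odd prime and let $h(s)$, $s\in\FF_q$, be signed measures with $P+h(s)\in\Mo$ and $\sum_sh(s)=0$. For a uniform random permutation $\pi$ of $\FF_q$, set $G=q^{-1/2}\sum_s\chi(s)h(\pi(s))$ and
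\[
I=\frac1q\sum_s\Phi\big(P+h(s)\big),\qquad
I'=q\sum_s\Phi\Big(P+\frac{h(s)}q\Big),\qquad
I''=q^3\,\EE\,\Phi\big(P+q^{-3/2}G\big).
\]
Then $I'\le cI$, $I''\le cI$ and $I\le cI''$.
\end{proposition}

This is proved in Appendix \ref{app:key}. For large $q$, the quantity $I''$ essentially depends on $h$ only through its covariance. Two families with the same covariance therefore have values of $I$ within a factor $c^2$ of each other, and the Hahn--Banach theorem produces the kernel. The passage through a Gaussian and the final separation argument are ideas from Banach space theory \citep{lp68,kwa72}. The results of that theory do not apply directly, since $\Phi$ is neither homogeneous nor symmetric and is defined only on probability measures.

\section{Optimal transport indices}\label{sec:ot}

We now take $\Phi(Q)=W_2^2(P,Q)$, the squared Wasserstein distance, as in \citet{bor25}.

\begin{assumption}\label{as:ot}
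The space $\mathcal{Y}$ is a compact convex subset of $\R^p$ with nonempty interior, on which $P$ has a Lebesgue density with values in $[a,b]$, where $0<a\le b<\infty$.
\end{assumption}

\subsection{A nonnegative decomposition}

For $B\neq\emptyset$, the interaction of the inputs in $B$ is carried by the random signed measure
\[
\sigma_B=\sum_{B'\subseteq B}(-1)^{|B|-|B'|}P_{Y\vert\bX_{B'}} .
\]
Since $P+\sigma_B$ need not be positive, $W_2$ cannot measure its size. The linearization of $W_2$ at $P$ is a negative Sobolev norm \citep{loe06,pey18}, but for $p\ge2$ this norm is infinite on $\delta_y-P$. We therefore truncate it, at a level that increases with the order of the interaction.

\begin{definition}[Transport interaction terms]
Let $\Cl_M$ be the set of differentiable functions on $\R^p$ with an $M$-Lipschitz gradient. For a signed measure $\sigma$ of mass zero on $\mathcal{Y}$ and for $B\ne\emptyset$, set
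\[
N_M(\sigma)=\sup_{\psi\in\Cl_M}\Big\{2\int\psi\,d\sigma-\int|\nabla\psi|^2\,dP\Big\},
\qquad V_B^W=\EE\,N_{2^{|B|}}(\sigma_B).
\]
\end{definition}

Testing with small multiples of smooth functions shows that $N_M(\sigma)>0$ unless $\sigma=0$. Thus $V_B^W\ge0$, with equality exactly when the Sobol' interaction of $B$ vanishes for every bounded transformation of the output. Each term depends only on the law of $(\bX_B,Y)$.

\begin{theorem}[ANOVA decomposition for optimal transport]\label{th:ot}
Under Assumption \ref{as:ot}, every model satisfies, for all $A\ne\emptyset$,
\[
\frac1{16}\,\Sr_A\ \le\sum_{\emptyset\neq B\subseteq A}V_B^W\ \le\ L_A\,\Sr_A,
\qquad
L_A=\begin{cases}C_0\,b/a&\text{if }p=1,\\ C_0\,|A|\,b/a&\text{if }p=2,\\ 1+5^{|A|}&\text{if }p\ge3,\end{cases}
\]
where $C_0$ is a universal constant.
\end{theorem}

The proof is in Appendix \ref{app:ot}. The test functions $\Cl_M$ are those of the second-order Zolotarev distance, which \citet{bol25} compared with $W_2^2$. The upper bound integrates density estimates along the displacement interpolation, as in \citet{loe06} and \citet{san09}. In the plane the triangle inequality in time would give $|A|^2$, and we gain one power from an almost orthogonality between different times.

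\subsection{Optimality}

\begin{theorem}[Distortion of the transport index]\label{th:otsharp}
Under Assumption \ref{as:ot}, there are constants $\alpha,\beta>0$, depending only on $P$, such that for all $d\ge1$:
\begin{itemize}
\item[(a)] $c_d\le\beta$ if $p=1$;
\item[(b)] $\alpha d\le c_d\le\beta d$ if $p=2$;
\item[(c)] $\alpha\,2^{(1/2-1/p)d}\le c_d\le2^d$ if $p\ge3$.
\end{itemize}
\end{theorem}

This is shown in Appendix \ref{app:otsharp}. The three regimes mirror those of the optimal matching problem, whose critical dimension is also two \citep{akt84}. The role of the sample size is played here by the number of groups of inputs, whose logarithm is of order $d$.

\begin{remark}
Some condition on $P$ is needed even on the line. For the standard Gaussian law, $\EE W_2^2(P,P_n)$ is of order $(\log\log n)/n$ \citep{bl19}, so Corollary \ref{cor:emp} gives $c=\infty$.
\end{remark}

\section{Further examples}\label{sec:ex}

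We turn to the other indices in common use. The two propositions below are proved in Appendix \ref{app:ex}.

\subsection{Divergence-based indices}

Let $f:[0,\infty)\to[0,\infty)$ be continuous, convex and not identically zero, with $f(1)=0$, and write $f'(\infty)=\lim_{t\to\infty}f(t)/t$. If $Q=gP+Q^\perp$ with $Q^\perp$ singular, the $f$-divergence is $\Phi(Q)=\int f(g)\,dP+f'(\infty)Q^\perp(\mathcal{Y})$. The choice $f(t)=|t-1|/2$ gives Borgonovo's index, and $f(t)=t\log t-t+1$ gives the mutual information.

\begin{proposition}\label{prop:div}
\begin{itemize}
\item[(a)] If $P$ is atomless and $f'(\infty)<\infty$, then $c_d=\binom{d}{\lfloor d/2\rfloor}$.
\item[(b)] If $P$ is atomless, the mutual information satisfies $c_d\ge\frac1d\binom{d}{\lfloor d/2\rfloor}$.
\item[(c)] If $P$ is uniform on $K\ge2$ classes, the mutual information satisfies
\[
\frac{K-1}{2\log K}\ \le\ c\ \le\ \kappa\ \le\ \frac{(K-1)^2}{K\log K-K+1}.
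\]
\end{itemize}
\end{proposition}

By (a) and Proposition \ref{prop:basic}, the total variation and squared Hellinger indices are as far from an ANOVA decomposition as an index can be. In (c) the upper bound comes from a multiple of the Dirac kernel, which \citet{sdv21} uses for categorical outputs. As $K\to\infty$, no nonnegative decomposition of the mutual information improves on this kernel by more than a factor $2+o(1)$.

\subsection{Distance-based and quantile-oriented indices}

For a real output with a finite mean and a level $\tau\in(0,1)$, let $\theta_\tau$ be the smallest $\tau$-quantile of $P$ and let $\ell(u)=\max(\tau u,(\tau-1)u)$. The unnormalized quantile-oriented index of \citet{fort16} corresponds to
\begin{equation}\label{eq:quant}
\Phi(Q)=\sup_{\theta\in\R}\int\big(\ell(y-\theta_\tau)-\ell(y-\theta)\big)\,dQ(y).
\end{equation}

\begin{proposition}\label{prop:other}
\begin{itemize}
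\item[(a)] If $P$ is not a point mass and $\Phi$ is the total variation, Kolmogorov or $W_1$ distance to $P$, then $c_d\ge2^{\lfloor d/4\rfloor}$.
\item[(b)] If $P$ is atomless with a finite mean and $\Phi$ is given by (\ref{eq:quant}), then $c=\infty$.
\end{itemize}
\end{proposition}

\section{Conclusion}

Among indices that average a convex, lower semicontinuous dissimilarity and have a finite total effect, a nonnegative ANOVA decomposition up to a constant factor exists exactly for those that are equivalent to an MMD-based index. Beyond this class, the planar transport index has an explicit decomposition whose loss is linear in the number of inputs, while Borgonovo's index has the largest possible loss.

Several questions remain. We do not know whether the square in $\kappa\le c^2$ is necessary, nor the exact exponential rate in Theorem \ref{th:otsharp}(c). Our approximations concern the closed indices $\Sr_A$ and give no relative bound on the total indices $\Sr_{[d]}-\Sr_{[d]\setminus A}$. Indices that use kernels on the inputs, such as the HSIC-based ones of \citet{sdv21}, are not of the form (\ref{eq:index}). The lower bounds are worst-case statements obtained with irregular models, and smaller distortions may hold on smoothness classes. Finally, the estimation of the terms $V_B^W$ has yet to be studied.

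\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:basic}}\label{app:basic}

\begin{proof}
(a) Let $m=\binom{d}{\lfloor d/2\rfloor}$. For $t\ge0$, let $\mathcal{A}_t$ be the family of minimal sets $B$ with $\Sr_B>t$. It is an antichain, so it has at most $m$ elements by Sperner's theorem. The number of its elements contained in $A$ is $0$ if $\Sr_A\le t$, and lies between $1$ and $m$ otherwise. Integrating in $t$ shows that $V_B=m^{-1}\mathrm{Leb}\{t\ge0:B\in\mathcal{A}_t\}$ is an $m$-decomposition.

(b) In a $C$-decomposition, a set $B$ with $V_B>0$ is contained in at most one $A_i$. Hence $\sum_i\Sr_{A_i}\le C\sum_BV_B\le C\Sr_{[d]}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{app:key}

\begin{proof}
\textit{The model.} Fix $n\ge1$. The inputs are the permutation $X_0=\pi$ and independent uniform variables $X_{j,i,a}\in\FF_q$ indexed by
\[
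(j,i,a)\in D=[n]\times\{1,2,3\}\times\FF_q .
\]
The inputs with a given $j$ form a \textit{block}, and those with a given $(j,i)$ form a \textit{row}. Put
\[
x_{j,i}=\sum_aX_{j,i,a},\qquad
Z=\sum_{j=1}^n\big(x_{j,1}x_{j,2}+x_{j,2}x_{j,3}+x_{j,3}x_{j,1}\big)+\sum_{(j,i,a)\in D}a\,X_{j,i,a}.
\]
Given the inputs, let $Y$ have law $P+h(\pi(Z))$. For $H\subseteq D$, let $v(H)$ be the index of the group $\{0\}\cup(D\setminus H)$. We call the inputs in $H$ hidden, and any function of the other inputs known.

\medskip
\textit{The indices.} We compute $v(H)$ in four cases.

(0) \textit{$H$ contains two inputs of one row}, say $(j,i,a)$ and $(j,i,a')$. Given all the other inputs, the pair formed by $X_{j,i,a}+X_{j,i,a'}$ and $aX_{j,i,a}+a'X_{j,i,a'}$ is uniform on $\FF_q^2$. So $Z$ is conditionally uniform, $Y$ has conditional law $P$, and $v(H)=0$. This also shows that $Y\sim P$ and that $v(\emptyset)=I$.

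In the remaining cases each row contains at most one hidden input. The sums $x_{j,i}$ of the rows meeting $H$ are then conditionally independent and uniform, and a hidden $X_{j,i,a}$ equals $x_{j,i}$ minus a known quantity.

(1) \textit{$H$ consists of one input $(j,i_j,a_j)$ in each block.} Up to a known quantity, $Z$ equals $\sum_j\beta_jx_{j,i_j}$, where the slopes $\beta_j=a_j+\sum_{i\neq i_j}x_{j,i}$ are known, independent and uniform. With probability $q^{-n}$ they all vanish and $Z$ is known. Otherwise $Z$ is conditionally uniform. As $\pi(Z)$ is uniform and independent of the slopes, $v(H)=q^{-n}I$.

(2) \textit{$H$ consists of one input in each of two rows of one block.} After known translations of the two row sums, $Z=x_1x_2+z_*$, with $z_*$ known and $x_1,x_2$ independent and uniform. Here and in the next case $z_*$ does not involve $\pi$. The law of $x_1x_2$ is $q^{-1}\delta_0+(1-q^{-1})\mathrm{Unif}(\FF_q)$. The conditional law of $Y$ is therefore $P+h(\pi(z_*))/q$, and $v(H)=q^{-2}I'$.

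(3) \textit{$H$ consists of one input in each of the three rows of one block.} The quadratic form
\[
x_1x_2+x_2x_3+x_3x_1=(x_1+x_3)(x_2+x_3)-x_3^2
\]
is nondegenerate because $q$ is odd, so a known translation removes the linear terms of $Z$. Thus, for a known $z_*$, the variable $Z-z_*$ is conditionally distributed as $u_1u_2-u_3^2$ with $u$ uniform on $\FF_q^3$. Since $-u_3^2$ takes the value $s$ with probability $(1+\chi(-s))/q$, the variable $Z-z_*$ takes it with probability $q^{-1}+q^{-2}\chi(-s)$. The conditional law of $Y$ is
\[
P+q^{-2}\sum_s\chi(s)\,h(\pi(z_*-s)).
\]
The permutation $s\mapsto\pi(z_*-s)$ is uniform, so $v(H)=q^{-3}I''$.

\medskip
\textit{The decomposition.} Let $C>c$ and let $(V_B)$ be a $C$-decomposition of this model. Define a measure $\nu$ on the subsets $R$ of $D$ by $\nu(\{R\})=V_{D\setminus R}+V_{\{0\}\cup(D\setminus R)}$. Definition \ref{def:c} gives
\begin{equation}\label{eq:nu}
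\nu\{R:R\supseteq H\}\ \le\ v(H)\ \le\ C\,\nu\{R:R\supseteq H\}.
\end{equation}
Taking $H=\emptyset$ shows that $\nu$ has mass at most $I$. By case (0), it charges only sets $R$ with at most one element in each row. For such a set, let $t_j\in\{0,1,2,3\}$ be the number of its elements in block $j$, and let $\omega$ be the fraction of blocks with $t_j=3$.

Consider the $q^2$ sets of case (2) that use two fixed rows. Each charged $R$ contains at most one of them, so summing (\ref{eq:nu}) gives $I'\le CI$.

There are $nq^3$ sets in case (3), and $R$ contains $n\omega$ of them. Summing (\ref{eq:nu}) gives
\begin{equation}\label{eq:case3}
\int\omega\,d\nu\ \le\ I''\ \le\ C\int\omega\,d\nu\ \le\ CI .
\end{equation}
There are $(3q)^n$ sets in case (1), and $R$ contains $\prod_jt_j$ of them. Hence $I\le C\int\prod_j(t_j/3)\,d\nu$. By convexity of the exponential,
\[
\prod_j\frac{t_j}3\ \le\ \Big(\frac23\Big)^{n(1-\omega)}\le\ \omega+\Big(\frac23\Big)^n .
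\]
Together with (\ref{eq:case3}), this yields $I\le CI''+C(2/3)^nI$. The numbers $I,I',I''$ are finite and do not depend on $n$. We conclude by letting $n\to\infty$ and $C\downarrow c$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}

We may assume $c<\infty$. Let $\K$ be the set of probability measures with a bounded density with respect to $P$, and let $\Es$ be the vector space of signed measures of mass zero with a bounded density. Put $\phi(y)=\Phi(\delta_y)$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\Phi(Q)\le\int\phi\,dQ<\infty\qquad\text{for }Q\in\K .
\end{equation}
Let $\mathcal{N}$ be the cone of finitely supported, finite nonnegative measures $\mu$ on $\K-P\subset\Es$ such that $\int h\,d\mu(h)=0$. For $\mu\in\mathcal{N}$, set
\[
I(\mu)=\int\Phi(P+h)\,d\mu(h),\qquad\Sigma(\mu)=\int h\otimes h\,d\mu(h),
\]
where the tensor product is algebraic.

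\begin{lemma}\label{lem:quad}
Let $\Es_0\subseteq\Es$ be a finite-dimensional subspace with a Euclidean norm $|\cdot|$. There is a constant $L$ such that, for all $h,h'\in\Es_0$ near $0$,
\[
\Phi(P+h)\le L|h|^2,\qquad|\Phi(P+h)-\Phi(P+h')|\le4L\,(|h|+|h'|)\,|h-h'| .
\]
\end{lemma}

\begin{proof}
The function $h\mapsto\Phi(P+h)$ is defined, finite and convex near $0$ in $\Es_0$. It is therefore bounded by some $L_0$ on a ball $|h|\le r$. For $h$ in this ball, apply Proposition \ref{prop:key} with $h(s)=\chi(s)h$. Since $\chi=1$ at $(q-1)/2\ge q/3$ points, the bound $I'\le cI$ gives $\Phi(P+h/q)\le3cL_0/q^2$.

If $0<|g|\le r/3$, Bertrand's postulate provides an odd prime $q$ with $r/2\le q|g|\le r$. Taking $h=qg$ proves the first claim with $L=12cL_0/r^2$. A convex function with values in $[0,4L\varrho^2]$ on the ball of radius $2\varrho$ is $4L\varrho$-Lipschitz on the ball of radius $\varrho$, which proves the second claim.
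\end{proof}

\begin{lemma}\label{lem:cov}
If $\mu,\tilde\mu\in\mathcal{N}$ and $\Sigma(\mu)=\Sigma(\tilde\mu)$, then $I(\mu)\le c^2I(\tilde\mu)$.
\end{lemma}

\begin{proof}
Adding mass at $0$ and rescaling both measures by the same factor, we may assume that they are probability measures. Let $\Es_0$ be the span of their supports.

Write $\mu$ as the law of a step function on $[0,1]$, and let $h_q(s)$ be the average of this function over $[s/q,(s+1)/q]$, for $s=0,\ldots,q-1$. These vectors sum to zero and lie in the convex hull of the support of $\mu$, where $\Phi(P+\cdot)$ is bounded. The step function is constant on all but a bounded number of the intervals. Let $I_q,I_q'',G_q$ be the quantities that Proposition \ref{prop:key} associates with $h_q$. As $q\to\infty$ along the odd primes,
\[
I_q\to I(\mu),\qquad\Sigma_q:=\frac1q\sum_sh_q(s)\otimes h_q(s)\to\Sigma(\mu).
\]
Since $\sum_s\chi(s)=0$ and $\sum_s\chi(s)^2=q-1$, the vector $G_q$ is centered with covariance $\Sigma_q$.

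We use the combinatorial central limit theorem \citep{hoe51} in the following form. If two uniformly bounded real arrays $(a_s)$ and $(b_s)$ of length $q$ have zero sums, and their mean squares converge to positive limits $\alpha$ and $\beta$, then $q^{-1/2}\sum_sa_sb_{\pi(s)}$ converges in law to the centered Gaussian of variance $\alpha\beta$. Apply it to each linear functional of $G_q$ with a positive limiting variance; the other functionals tend to $0$ in $L^2$. Then $G_q$ converges in law to the centered Gaussian with covariance $\Sigma(\mu)$. Second moments converge as well, so the convergence holds in the quadratic Wasserstein distance on $\Es_0$.

The same holds for the vectors $\tilde G_q$ built from $\tilde\mu$, with the same limit. We can thus couple them so that $\EE|G_q-\tilde G_q|^2\to0$. Both $q^{-3/2}G_q$ and $q^{-3/2}\tilde G_q$ are uniformly $O(1/q)$, so Lemma \ref{lem:quad} gives
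\[
|I_q''-\tilde I_q''|\le4L\,\EE\big[(|G_q|+|\tilde G_q|)\,|G_q-\tilde G_q|\big]\longrightarrow0 .
\]
By Proposition \ref{prop:key}, $I_q\le cI_q''=c\tilde I_q''+o(1)\le c^2\tilde I_q+o(1)$, and we pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\textit{Step 1: a quadratic form.} For $h\in\Es$ and small $\varepsilon$, the measure $\mu=(\delta_{\varepsilon h}+\delta_{-\varepsilon h})/(2\varepsilon^2)$ belongs to $\mathcal{N}$ and has $\Sigma(\mu)=h\otimes h$. So every symmetric tensor $S\in\Es\otimes\Es$ is a difference of two values of $\Sigma$. Define
\[
\rho(S)=\inf\big\{I(\mu)-c^{-2}I(\mu'):\ \mu,\mu'\in\mathcal{N},\ S=\Sigma(\mu)-\Sigma(\mu')\big\}.
\]
To see that $\rho(S)$ is finite, fix one representation $S=\Sigma(\mu_0)-\Sigma(\mu_0')$. Any other one satisfies $\Sigma(\mu+\mu_0')=\Sigma(\mu'+\mu_0)$, and Lemma \ref{lem:cov} gives $I(\mu)-c^{-2}I(\mu')\ge c^{-2}I(\mu_0)-I(\mu_0')$. As $I$ and $\Sigma$ are additive and positively homogeneous, $\rho$ is sublinear.

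By the Hahn--Banach theorem there is a linear functional $\Lambda\le\rho$. Evaluating it at $\pm\Sigma(\mu)$ gives
\[
c^{-2}I(\mu)\le\Lambda(\Sigma(\mu))\le I(\mu)\qquad\text{for all }\mu\in\mathcal{N}.
\]
In particular $\Vert h\Vert_*^2=\Lambda(h\otimes h)$ is a nonnegative quadratic form on $\Es$. For $Q\in\K$ and $h=Q-P$, take $\mu=\delta_h+\varepsilon^{-1}\delta_{-\varepsilon h}$. Then $\Sigma(\mu)=(1+\varepsilon)h\otimes h$, and $I(\mu)=\Phi(Q)+O(\varepsilon)$ by Lemma \ref{lem:quad}. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:star}
\Vert Q-P\Vert_*^2\le\Phi(Q)\le c^2\Vert Q-P\Vert_*^2\qquad\text{for all }Q\in\K .
\end{equation}

\textit{Step 2: a feature map.} Let $\HH$ be the Hilbert space obtained from $(\Es,\Vert\cdot\Vert_*)$ by quotient and completion. For a bounded function $g$ with $\bar g=\int g\,dP$, let $\Gamma g\in\HH$ be the class of $(g-\bar g)P$. If $g\ge0$ and $\bar g>0$, then (\ref{eq:star}) and (\ref{eq:jensen}) applied to $Q=gP/\bar g$ give
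\[
\Vert\Gamma g\Vert\le\Big(\bar g\int g\phi\,dP\Big)^{1/2}\le\int g\,(1+\phi)\,dP .
\]
Splitting $g$ into positive and negative parts, we see that $\Gamma$ extends to a bounded operator from $L^1((1+\phi)P)$ to $\HH$. Every bounded operator from $L^1$ of a finite measure to a Hilbert space is integration against a bounded strongly measurable function \citep[Chapter III]{du77}. Hence $\Gamma g=\int g\varphi\,dP$ for a $P$-integrable Borel map $\varphi$ with separable range. We have $\EE\varphi(Y)=\Gamma1=0$ and $\Vert Q-P\Vert_*=\Vert\int\varphi\,d(Q-P)\Vert$ on $\K$. So (\ref{eq:star}) is (\ref{eq:pointwise}) for $k(y,y')=\langle\varphi(y),\varphi(y')\rangle$.

\textit{Step 3: arbitrary models.} If $\mathcal{G}$ is a finite $\sigma$-field, then $P_{Y\vert\mathcal{G}}\in\K$ almost surely, and therefore
\begin{equation}\label{eq:finite}
\EE\Vert\EE(\varphi(Y)\vert\mathcal{G})\Vert^2\le\EE\,\Phi(P_{Y\vert\mathcal{G}})\le c^2\,\EE\Vert\EE(\varphi(Y)\vert\mathcal{G})\Vert^2 .
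\end{equation}
First let finite $\sigma$-fields increase to $\sigma(Y)$. Martingale convergence and Fatou's lemma give $\EE\Vert\varphi(Y)\Vert^2\le\St$, so $k$ is admissible.

Next let them increase to $\sigma(\bX_A)$. The left side of (\ref{eq:finite}) tends to $\Sr_A^k$ by martingale convergence in $L^2$. The middle term is at most $\Sr_A$ by Jensen's inequality. Its lower limit is at least $\Sr_A$ by lower semicontinuity and Fatou's lemma, because the conditional laws converge weakly almost surely. This proves $\Sr_A^k\le\Sr_A\le c^2\Sr_A^k$.
\end{proof}

\subsection{Proof of Theorem \ref{th:ot}}\label{app:ot}

The theorem follows by combining the next two lemmas, the second one with $Q=P_{Y\vert\bX_A}$ and $M=5^{|A|}$. The first one replaces the Pythagorean identity.

\begin{lemma}\label{lem:pyth}
For every model and every $A$,
\[
\EE\,N_1(P_{Y\vert\bX_A}-P)\ \le\sum_{\emptyset\ne B\subseteq A}V_B^W\ \le\ \EE\,N_{5^{|A|}}(P_{Y\vert\bX_A}-P).
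\]
\end{lemma}

\begin{proof}
Consider random functions $\psi=\sum_{i=1}^ma_i(\bX_A)\psi_i$, with bounded measurable coefficients and deterministic $\psi_i$ having Lipschitz gradients. Let $\mathcal{R}_M$ be the set of those that belong to $\Cl_M$ almost surely. For an $\bX_A$-measurable signed measure $\sigma$ of mass zero and bounded total variation, put
\[
\mathcal{J}(\sigma,\psi)=\EE\Big[2\int\psi\,d\sigma-\int|\nabla\psi|^2dP\Big].
\]
By separability of $C^1(\mathcal{Y})$, the supremum defining $N_M$ can be restricted to a fixed sequence starting with $0$. Selecting the best of its first $m$ terms and using monotone convergence gives $\EE N_M(\sigma)=\sup_{\psi\in\mathcal{R}_M}\mathcal{J}(\sigma,\psi)$.

Conditional expectations act on the coefficients $a_i$ and preserve $\mathcal{R}_M$, since the constraint on the coefficient vector is closed and convex. Thus $\Pi_B$ maps $\mathcal{R}_M$ into $\mathcal{R}_{2^{|B|}M}$. Set $\sigma_\emptyset=0$. Theorem \ref{th:anova}, applied to the scalars $\int\psi_i\,d(P_{Y\vert\bX_A}-P)$ and to $\nabla\psi\in L^2(P;\R^p)$, gives
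\begin{equation}\label{eq:orth}
\mathcal{J}(P_{Y\vert\bX_A}-P,\psi)=\sum_{B\subseteq A}\mathcal{J}(\sigma_B,\Pi_B\psi),\qquad
\mathcal{J}(\sigma_B,\Pi_B\psi)\ge\mathcal{J}(\sigma_B,\psi).
\end{equation}
If $\psi\in\mathcal{R}_1$, the term $B=\emptyset$ of the sum is nonpositive and each other term is at most $V_B^W$. This proves the first inequality.

For the second one, choose any $\psi^B\in\mathcal{R}_{2^{|B|}}$ for each nonempty $B\subseteq A$, and set $\psi=\sum_B\Pi_B\psi^B$. Since $\sum_{B\subseteq A}4^{|B|}=5^{|A|}$, we have $\psi\in\mathcal{R}_{5^{|A|}}$. By (\ref{eq:orth}), $\mathcal{J}(P_{Y\vert\bX_A}-P,\psi)\ge\sum_B\mathcal{J}(\sigma_B,\psi^B)$. It remains to take the supremum over the $\psi^B$.
\end{proof}

\begin{lemma}\label{lem:w2}
Let $Q\in\Mo$, $W=W_2(P,Q)$ and $M\ge2$. Then $N_1(Q-P)\ge W^2/16$ and $N_M(Q-P)\le(1+M)W^2$. Moreover, for a universal constant $C_1$,
\[
N_M(Q-P)\le C_1\frac ba\,W^2\ \text{ if }p=1,\qquad N_M(Q-P)\le C_1\frac ba\,(\log M)\,W^2\ \text{ if }p=2 .
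\]
\end{lemma}

\begin{proof}
By the theorem of \citet{bre91}, there is a lower semicontinuous convex function $u$ whose gradient $T$ is defined on a Borel set $\mathcal{Y}_0\subseteq\mathcal{Y}$ of full measure, maps it into $\mathcal{Y}$, and pushes $P$ optimally to $Q$. Put $v(x)=T(x)-x$, so that $\int|v|^2dP=W^2$. The map $T$ is monotone: $\langle x-x',T(x)-T(x')\rangle\ge0$.

\textit{Lower bound.} Let $e(w)=\min_x\{u(x)+|x-w|^2/2\}$, and let $\mathrm{prox}(w)$ be the minimizer. Then $\nabla e=\mathrm{Id}-\mathrm{prox}$, and $\mathrm{Id}-2\,\mathrm{prox}$ is $1$-Lipschitz \citep{mor65}. The function $\psi(z)=e(2z)-|z|^2$ has gradient $2z-2\,\mathrm{prox}(2z)$, so it belongs to $\Cl_2$.

At a midpoint $z=(x+T(x))/2$ we have $\mathrm{prox}(2z)=x$, hence $\nabla\psi(z)=v(x)$. It follows that $|\nabla\psi(x)|\le2|v(x)|$ and
\[
\psi(T(x))-\psi(x)=\int_{-1/2}^{1/2}\langle\nabla\psi(z+tv(x)),v(x)\rangle\,dt\ge\frac12|v(x)|^2 .
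\]
Testing with $\psi/8\in\Cl_1$ gives $N_1(Q-P)\ge W^2/8-W^2/16$.

\textit{Upper bounds.} Let $\psi\in\Cl_M$ and $g=\Vert\nabla\psi\Vert_{L^2(P)}$. Taylor's formula gives $2\int\psi\,d(Q-P)\le2gW+MW^2$, whence $N_M(Q-P)\le(1+M)W^2$.

Now let $p\le2$ and $\gamma_t(x)=tx+(1-t)T(x)\in\mathcal{Y}$. We have
\begin{equation}\label{eq:path}
\int\psi\,d(Q-P)\le\int_0^1\!\!\int|\nabla\psi(\gamma_t(x))|\,|v(x)|\,dP(x)\,dt .
\end{equation}
Since $|\nabla\psi(\gamma_t(x))|\le|\nabla\psi(x)|+M|v(x)|$, the times $t\le1/M$ contribute at most $gW/2+W^2$.

For $t>0$, monotonicity gives $|\gamma_t(x)-\gamma_t(x')|\ge t|x-x'|$. So $\gamma_t$ is injective on $\mathcal{Y}_0$, and the image of $P$ under $\gamma_t$ has a density $\rho_t\le bt^{-p}$. We choose these densities jointly measurable in $(t,y)$ and equal to zero outside $\gamma_t(\mathcal{Y}_0)$. Define $w_t(\gamma_t(x))=|v(x)|$ and $j_t=\rho_tw_t$, so that $\int\rho_tw_t^2=W^2$. Writing $\Vert\cdot\Vert_2$ for the norm of $L^2(\mathcal{Y},dy)$, the times $t\ge1/M$ contribute to (\ref{eq:path}) at most
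\[
a^{-1/2}g\,\Big\Vert\int_{1/M}^1j_t\,dt\Big\Vert_2 .
\]
As $\Vert j_t\Vert_2^2\le bt^{-p}W^2$, we have $\Vert\int_{1/2}^1j_t\,dt\Vert_2\le\sqrt b\,W$.

Next let $0<t<t'\le1/2$, and suppose that $y=\gamma_t(x)=\gamma_{t'}(x')$. Write $v=v(x)$ and $v'=v(x')$. Then $x=y-(1-t)v$ and $T(x)=y+tv$, and similarly for $x'$. By monotonicity,
\[
0\le\langle(1-t')v'-(1-t)v,\ tv-t'v'\rangle\le2t'|v||v'|-\frac{t'}2|v'|^2 .
\]
Hence $w_{t'}\le4w_t$ wherever $\rho_t\rho_{t'}>0$, and so $\int j_tj_{t'}\le4b\,(t')^{-p}W^2$. Integrating first over $t<t'$, we get
\[
\Big\Vert\int_{1/M}^{1/2}j_t\,dt\Big\Vert_2^2\le8b\lambda W^2,\qquad\lambda=\int_{1/M}^{1/2}t^{1-p}\,dt .
\]
Altogether $\int\psi\,d(Q-P)\le LgW+W^2$, with $L=\frac12+\sqrt{b/a}\,(1+\sqrt{8\lambda})$. Therefore $N_M(Q-P)\le(L^2+2)W^2$. Finally $\lambda\le1/2$ if $p=1$, and $\lambda\le\log M$ if $p=2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:otsharp}}\label{app:otsharp}

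The lower bounds rely on a model in which each of many Walsh coefficients is revealed by its own group of inputs. The following lemma holds for any $\Phi$.

\begin{lemma}\label{lem:walsh}
Let $r\ge1$, and let $F:\FF_2\times\FF_2^r\to\Mo$ have average $P$, with all $\Phi(F(s,z))$ finite. For $\xi\in\FF_2^r$, put $\hat F(\xi)=2^{-r-1}\sum_{s,z}(-1)^{s+\xi\cdot z}F(s,z)$. Then
\[
\sum_\xi\frac{\Phi(P+\hat F(\xi))+\Phi(P-\hat F(\xi))}2\ \le\ c_{2r}\,2^{-r-1}\sum_{s,z}\Phi(F(s,z)).
\]
\end{lemma}

\begin{proof}
Take as inputs $2r$ independent uniform bits $X_{i,0},X_{i,1}$, $i\in[r]$. Set $s=\sum_iX_{i,0}$ and $z_i=X_{i,0}+X_{i,1}$, and let $Y$ have conditional law $F(s,z)$. The vector $(s,z)$ is uniform, so $Y\sim P$.

Let $A_\xi=\{(i,\xi_i):i\in[r]\}$, and let $e_i$ be the $i$th basis vector of $\FF_2^r$. Flipping the input $(i,1-\xi_i)$ adds $(\xi_i,e_i)$ to $(s,z)$. These $r$ vectors span the hyperplane $\{s+\xi\cdot z=0\}$. Given $\bX_{A_\xi}$, the vector $(s,z)$ is thus uniform on a coset of this hyperplane, and the conditional law of $Y$ is $P\pm\hat F(\xi)$ with a fair sign.

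Two distinct hyperplanes span the whole space, so $\Sr_{A_\xi\cap A_{\xi'}}=0$ for $\xi\neq\xi'$. We conclude with Proposition \ref{prop:basic}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:otsharp}]
By Theorem \ref{th:ot}, the numbers $V_B^W/L_{[d]}$, with $V_\emptyset=0$, form a $16L_{[d]}$-decomposition. This gives the upper bounds in (a) and (b). The one in (c) follows from Proposition \ref{prop:basic}(a).

Let $p\ge2$. Fix a cube $R\subseteq\mathcal{Y}$ of side $l$, and let $m$ be $a$ times the Lebesgue measure on $R$, so that $m\le P$. Let $J\ge1$ and $r=pJ-1$. Label the dyadic subcubes $R_{s,z}$ of level $J$ by their $pJ$ binary digits, where $s$ is the first digit of the first coordinate. Apply Lemma \ref{lem:walsh} to
\[
F(s,z)=P-m+2^{pJ}\,m\vert_{R_{s,z}} .
\]
Then $\hat F(\xi)=w_\xi m$, where $w_\xi=(-1)^{s+\xi\cdot z}$ on $R_{s,z}$.

Let $j$ be the finest level among the digits on which $w_\xi$ depends. The function $w_\xi$ is constant on the subcubes of level $j$. Multiply it by the distance to the boundaries of these subcubes, and extend the product by zero outside $R$. The result is $1$-Lipschitz. The mean distance to the boundary in a unit cube is $1/(2p+2)$, so this test function gives
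\[
W_2(P,P\pm w_\xi m)\ge W_1(P,P\pm w_\xi m)\ge\alpha_02^{-j},\qquad\alpha_0=\frac{a\,l^{p+1}}{2p+2}.
\]
Exactly $2^{pj-1}$ values of $\xi$ have finest level at most $j$, for $1\le j\le J$. Hence at least $2^{pj-2}$ of them have finest level $j$. As $\Phi\le\mathrm{diam}(\mathcal{Y})^2$, Lemma \ref{lem:walsh} yields
\[
c_{2pJ-2}\ \ge\ \frac{\alpha_0^2}{4\,\mathrm{diam}(\mathcal{Y})^2}\sum_{j=1}^J2^{(p-2)j}.
\]
For $d\ge2p$, take $J=\lfloor d/(2p)\rfloor$. For smaller $d$, use $c_d\ge1$.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:div} and \ref{prop:other}}\label{app:ex}

\begin{proof}[Proof of Proposition \ref{prop:div}]
For (a) and (b) we use a threshold construction in the spirit of \citet{sha79}. Let $t=\lceil d/2\rceil$, $r=d-t+1$, and let $q>d$ be a prime. Take independent uniform inputs in $\FF_q$ and set
\[
Z=\sum_{l=1}^dX_l\,(1,l,\ldots,l^{r-1})\in\FF_q^r .
\]
Split $\mathcal{Y}$ into $q^r$ Borel cells of equal probability, and draw $Y$ from $P$ conditioned on the cell with label $Z$.

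Any $r$ of the vectors $(1,l,\ldots,l^{r-1})$ are linearly independent. So $P_{Y\vert\bX_A}$ is $P$ conditioned on a set of probability $q^{-\max(|A|-t+1,0)}$. In particular $\Sr_A=0$ when $|A|<t$. Conditioning on a set of probability $\varepsilon$ gives the divergence $\Delta(\varepsilon)=\varepsilon f(1/\varepsilon)+(1-\varepsilon)f(0)$. Proposition \ref{prop:basic}(b), applied to the sets of size $t$, gives
\[
c_d\ge\binom dt\frac{\Delta(q^{-1})}{\Delta(q^{-r})}.
\]
In case (a), $\Delta(\varepsilon)\to f'(\infty)+f(0)\in(0,\infty)$ as $\varepsilon\to0$. The ratio tends to $1$ as $q\to\infty$, and Proposition \ref{prop:basic}(a) gives equality. In case (b), $\Delta(\varepsilon)=\log(1/\varepsilon)$ and the ratio is $1/r\ge1/d$.

(c) For $f(u)=u\log u-u+1$, the function
\[
\frac{f(u)}{(u-1)^2}=\int_0^1\frac{1-x}{1+x(u-1)}\,dx
\]
is decreasing and equals $1$ at $u=0$. Densities with respect to $P$ are at most $K$. Hence $\Phi(Q)$ lies between $f(K)/(K-1)^2$ and $1$ times $\int(dQ/dP-1)^2dP$, which is $K$ times the squared MMD of the Dirac kernel. This bounds $\kappa$.

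For the lower bound, apply Proposition \ref{prop:key} with $P+h(s)$ equal to each of the $K$ point masses for $\lfloor q/K\rfloor$ values of $s$, and to $P$ for the remaining values. As $q\to\infty$, we have $I\to\log K$ and, since $f''(1)=1$, $I'\to(K-1)/2$. The claim follows from $I'\le cI$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:other}]
(a) In each case $\Phi(P+h)$ is a norm of $h$. Choose $h\neq0$ of mass zero and bounded support with $P\pm h\ge0$, so that $0<\Phi(P\pm h)<\infty$. For $d\ge4$, let $r=2\lfloor d/4\rfloor$ and
\[
F(s,z)=P+(-1)^{s+z_1z_2+z_3z_4+\cdots+z_{r-1}z_r}\,h .
\]
Summing over each pair of digits shows that $\hat F(\xi)=\pm2^{-r/2}h$ for all $\xi$. Lemma \ref{lem:walsh} gives $c_d\ge c_{2r}\ge2^{r/2}$.

(b) The map (\ref{eq:quant}) is a supremum of continuous affine maps, and it vanishes exactly when $\theta_\tau$ is a $\tau$-quantile of $Q$. Also $\St=\EE\,\ell(Y-\theta_\tau)<\infty$. Suppose that $c<\infty$, and take the kernel of Theorem \ref{th:main}.

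If $h\in\Es$ gives mass zero to $(-\infty,\theta_\tau]$, then $\Phi(P+\varepsilon h)=0$ for small $\varepsilon$, so $\int\varphi\,dh=0$ by (\ref{eq:pointwise}). Let $Q_\varepsilon$ be $P$ conditioned on $(\theta_\tau-\varepsilon,\theta_\tau]$, an interval of positive probability. Taking $h=Q_\varepsilon-Q_1$ shows that $\M_k(P,Q_\varepsilon)$ does not depend on $\varepsilon$. By (\ref{eq:pointwise}),
\[
\Phi(Q_1)\le c^2\Phi(Q_\varepsilon)\le c^2\varepsilon\qquad\text{for all }\varepsilon>0 .
\]
But $\theta_\tau$ is not a $\tau$-quantile of $Q_1$, so $\Phi(Q_1)>0$. This is a contradiction.
\end{proof}

\end{document}
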